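# Thermal enhancement of transverse correlations in the massive XXZ-chain at large distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-distance asymptotics of the transverse correlation function of the infinite spin-1/2 XXZ chain for every $\Delta>1$, uniformly in the temperature. At all large distances $m$ the correlation is strongest at a temperature of order $m^{-1/2}$. There it exceeds its ground-state value by a factor that tends to $1.383\ldots$, independently of $\Delta$.

## 1. Introduction

A static two-point function of a spin chain depends on distance and on temperature, and exact methods usually control only one of the two. They give the whole temperature dependence for a few neighboring sites, or the decay with distance at one fixed temperature. Deciding whether heating weakens or strengthens the correlation between distant spins requires control of both at once.

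We consider the periodic chain

$$H=J\sum_{j=1}^L\Big[S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta\big(S_j^zS_{j+1}^z+\tfrac14\big)\Big],\qquad J>0,\quad \Delta=\cosh\eta>1,\tag{1}$$

and the function $g_T(m)=\lim_{L\to\infty}\langle S_1^xS_{1+m}^x\rangle_T$. The limit exists and is continuous in $T>0$ [2]. Bortz and Göhmann [1] evaluated it numerically at distances $m=1,2$, using the quantum transfer matrix (QTM) [3] and the multiple integrals of [4]. They discovered that $|g_T(m)|$ is largest at a positive temperature.

Factorization of the integrals [5] has since extended such calculations to distance three in the massive regime [6], and to about ten sites in the isotropic chain [7]. For the ground state, the correlation length [8] and form factor expansions [9,10] are known. At $T>0$ there is an expansion in eigenstates of the QTM [11]. Its low-temperature spectrum was obtained in [12] under self-consistency assumptions, and it was pointed out there that infinitely many terms must be summed as $T\to0$. Rigorous work on the QTM includes [13] at high temperatures and [14] in the massless regime; see also [15] on the thermodynamics. To our knowledge, no asymptotic formula for $g_T(m)$ that is uniform in $T$ has been obtained, even heuristically.

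In this work we prove such a formula. Let $q=e^{-\eta}$, let $\vartheta_j(x,q)$ be the Jacobi theta functions of nome $q$, and abbreviate $\vartheta_j=\vartheta_j(0,q^2)$. Put

$$k=\frac{\vartheta_2^2}{\vartheta_3^2},\qquad \gamma=\vartheta_4^4,\qquad \ell=\frac{J\sinh\eta}{2T},\qquad \Phi(\omega)=\frac{d}{d\omega}\Big[\omega\,\vartheta_4^2(0,e^{-\omega})\Big].\tag{2}$$

**Theorem.** *For every $\Delta>1$,*

$$g_T(m)=\mathcal A\,\frac{(-k)^m}{m^2}\left[\Phi\Big(\frac{\gamma\ell^2}{2m}\Big)+O(m^{-1/2})\right]\tag{3}$$

*for all $m\ge1$ and all $T>0$. The implied constant depends only on $\Delta$, and $\mathcal A=\mathcal A(\Delta)>0$ is given in (35).*

The function $\Phi$ tends to $0$ at high and to $1$ at low temperatures. In between it has a single maximum, of height $1.383\ldots$. The effect found in [1] therefore persists at all large distances, where its size becomes universal.

The derivation assumes neither a string hypothesis nor an interchange of limits. Section 2 determines the relevant eigenvalues and amplitudes of the QTM. Section 3 sums them and discusses the maximum. A summary and open questions follow.

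## 2. Analytical procedure

Let $2n$ be the Trotter number, and put $\tau=\ell/2n$, $\alpha=\eta/2-\tau$, $\delta=\eta/8$. We always take $n$ so large that $\tau\le\min(\delta,1/\ell)$. Constants $c,C>0$ and implied constants depend only on $\eta$, unless they carry an index $T$.

"Periodic" means $\pi$-periodic. Zeros are counted modulo $\pi$ and with multiplicity. Unspecified integrals run over $[-\pi/2,\pi/2]$, and $f*g(x)=\int f(y)g(x-y)\,dy$.

We will need the function

$$b(x)=\vartheta_1(x,q^2)/\vartheta_4(x,q^2)=\sqrt k\,\mathrm{sn}(\vartheta_3^2x).$$

It is holomorphic for $|\mathrm{Im}\,x|<\eta$, with simple zeros at $\pi\mathbb Z$. It satisfies $b(x+\pi)=-b(x)$, and $|b|=1$ on $|\mathrm{Im}\,x|=\eta/2$. Moreover

$$b(\tfrac\pi2+u)=\sqrt k\,e^{-\gamma u^2/2+O(u^4)}\quad(u\to0),\qquad 0\le b(\tfrac\pi2+u)\le\sqrt k\,e^{-\gamma u^2/2}\quad(|u|\le\tfrac\pi2),\tag{4}$$

$$\ln|b(x+iy)|=y-\frac\eta2-\sum_{j\ge1}\frac{\sinh j(\eta-2y)}{j\cosh j\eta}\cos2jx\qquad(0\le y<\eta).\tag{5}$$

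The QTM is built from

$$\mathcal L_{12}(x)=\sin\big(x+\tfrac{i\eta}2\sigma_1^z\sigma_2^z\big)+i\sinh\eta\,(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+).$$

Let $\mathsf P$ be the permutation and $W(y)=-i\mathsf P\mathcal L(iy+i\eta/2)$. This real symmetric matrix has eigenvalues $\sinh(\eta+y)$ and $\sinh\eta\pm\sinh y$, so it is positive definite for $|y|<\eta$. The Yang–Baxter equation reads

$$W_{12}(2y)\,\mathcal L_{01}(x+iy)\mathcal L_{02}(x-iy)=\mathcal L_{01}(x-iy)\mathcal L_{02}(x+iy)\,W_{12}(2y).\tag{6}$$

Define

$$\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}(x)=\prod_{j=1}^n\mathcal L_{0,2j-1}(x+i\alpha)\,\mathcal L_{0,2j}(x-i\alpha),\qquad t(x)=\mathsf A(x)+\mathsf D(x).\tag{7}$$

The operators $t(x)$ commute. The vacuum eigenvalues are $a(x)=[\sin(x+i\tau)\sin(x+i\eta-i\tau)]^n$ and $d(x)=\overline{a(\bar x)}$.

The row transfer matrix $U=\mathrm{tr}_0\,\mathcal L_{10}(i\alpha)\cdots\mathcal L_{L0}(i\alpha)$ satisfies $(UU^\dagger/\sinh^{2L}\eta)^n\to e^{-H/T}$. Hence, with all operators taken at $x=0$,

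$$\mathcal Z_L:=\mathrm{tr}\,e^{-H/T}=\lim_{n\to\infty}\frac{\mathrm{tr}\,t^L}{\sinh^{2nL}\eta},\qquad \langle S_1^xS_{1+m}^x\rangle_{T}=\lim_{n\to\infty}\frac{\mathrm{tr}\,[\mathsf B\,t^{m-1}\mathsf C\,t^{L-m-1}]}{2\,\mathrm{tr}\,t^L}.\tag{8}$$

### 2.1 Arbitrary temperatures

Taking adjoints of the entries of $\mathcal L_{0j}(x)$ gives $\sigma_0^y\mathcal L_{0j}(\bar x)\sigma_0^y$. We use the scalar product defined by $W(2\alpha)^{\otimes n}$. By (6),

$$\mathsf A(x)^*=\mathsf D(\bar x),\qquad \mathsf B(x)^*=-\mathsf C(\bar x).$$

So the $t(x)$ have a common orthonormal eigenbasis of states $\nu$ with definite spin $s$ (the eigenvalue of $S^z$). The eigenvalues $\Lambda_\nu(x)$ are real for real $x$. We call their real zeros $x_h\in[0,\pi)$ *holes*.

**Lemma 1.** *There is a state $0$ whose eigenvalue is positive on the real axis and has no zeros for $|\mathrm{Im}\,x|<\eta/2$. The ratios $\rho_\nu(x)=\Lambda_\nu(x)/\Lambda_0(x)$ satisfy*

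$$|\rho_\nu(0)|\le\prod_h|b(x_h)|.\tag{9}$$

*Proof.* As for matrix product states [17], we regard $t(x)$ as a map on matrices. Use (6) to move all factors with argument $x+i\alpha$ to the left. Conjugate the other $n$ spaces by $\sigma^y$ and label them in reverse order. With $\mathsf M(x)=\prod_{j=1}^n\mathcal L_{0j}(x+i\alpha)$, this turns $t(x)$ into

$$X\mapsto\sum_{e,f=1}^2\mathsf M_{ef}(x)\,X\,\mathsf M_{ef}(\bar x)^\dagger .$$

For real $x$ this map is completely positive.

The entries of $\mathsf M(i\tau)$ are proportional to the matrix units at one site times the cyclic shift, so they generate all matrices. By analyticity, the $\mathsf M_{ef}(x)$ with real $x$ have no nontrivial common invariant subspace. Thus $\int t(x)\,dx$ is an irreducible positive map. The spectral radius of such a map is a simple eigenvalue, with a positive definite eigenvector $X_0$ [16]. By commutativity $X_0$ is an eigenvector of every $t(x)$, and we call its eigenvalue $\Lambda_0(x)$.

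Now let $|\mathrm{Im}\,x|<\eta/2$ and $W=W(2\,\mathrm{Im}\,x)$. With two auxiliary spaces, put $\mathsf K=W^{1/2}\mathsf M_1(x)\mathsf M_2(\bar x)W^{-1/2}$. Equation (6) gives

$$t(x)t(\bar x)X=\mathrm{tr}_{12}\,\mathsf KX\mathsf K^\dagger,$$

which is again a positive map. For a positive map, the eigenvalue of a positive definite eigenvector is the spectral radius. Therefore $|\Lambda_\nu(x)|\le|\Lambda_0(x)|$ throughout the strip.

The normal operator $t(x)$ is nonzero, because its entry between the two Néel configurations is $(i\sinh\eta)^{2n}$. So $\Lambda_0$ has no zeros in the strip. The maximum principle for $\rho_\nu(x)/\prod_hb(x-x_h)$ gives (9). ∎

We next locate the Bethe roots. We use the theorem of Tarasov and Varchenko [18] that, for generic inhomogeneities and diagonal twist, the Bethe vectors form a basis of each spin sector.

Let $s\ge0$ and $M=n-s$. Passing to a limit of normalized Baxter polynomials, we obtain for each eigenvalue a nonzero $Q\in\mathrm{span}\{e^{i(M-2j)x}\}_{j=0}^M$ with

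$$\Lambda(x)Q(x)=a(x)Q(x-i\eta)+d(x)Q(x+i\eta).\tag{10}$$

As $\mathrm{Im}\,x\to\pm\infty$ we have $\Lambda(x)\sim2\cosh(s\eta)(-\tfrac14)^ne^{\mp2inx}$. This forces both extreme coefficients of any such $Q$ to be nonzero. Hence $Q$ is unique up to a factor, can be taken real on the real axis, and has $M$ zeros $\lambda$, the Bethe roots. Set

$$\mathfrak a(x)=\frac{d(x)Q(x+i\eta)}{a(x)Q(x-i\eta)}=e^{iZ(x)}.\tag{11}$$

**Lemma 2.** *A state of spin $s$ has at least $2|s|$ holes. If $s\ge0$ and there are exactly $2s$ holes, all roots are real. In that case $Z$ crosses each level in $\pi+2\pi\mathbb Z$ exactly once, and the crossing points are the roots and the holes.*

*Proof.* By spin reversal we may assume $s\ge0$. On the real axis $\Lambda Q=2\,\mathrm{Re}\,F$, where $F(x)=a(x)Q(x-i\eta)$. The function $F$ has at least $2n$ zeros below the axis and at most $M$ above it. After its real zeros are divided out, its argument changes by at least $(2n-M)\pi$ in modulus over a period. So $\Lambda Q$ has at least $2n-M=M+2s$ real zeros, and at most $M$ of them belong to $Q$.

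If there are exactly $2s$ holes, all roots must be real. Then $1+\mathfrak a=\Lambda Q/F$ has exactly $n+s$ real zeros. Since $Z$ increases by $2\pi(n+s)$ per period, each level is crossed once and transversally. ∎

In particular, state $0$ has spin $0$. We call a state *regular* if $s\in\{0,1\}$ and it has exactly $2s$ holes.

For regular states we now derive a nonlinear integral equation of the type introduced in [19]. Define

$$K(x)=\frac1\pi\sum_{j\in\mathbb Z}q^{2|j|}e^{2ijx},\qquad \kappa(x)=\frac1\pi\sum_{j\in\mathbb Z}\frac{q^{2|j|}e^{2ijx}}{1+q^{2|j|}},\qquad e^{iP(x)}=\left[\frac{b(x-i\tau)}{b(x+i\tau)}\right]^n,\tag{12}$$

with $P(\pi/2)=0$, and put $\theta=2\pi\int_0^xK$ and $\Theta=2\pi\int_0^x\kappa$. By (5),

$$P'(x)=2n\sum_j r_je^{2ijx},\qquad r_j=\frac{\cosh j(\eta-2\tau)}{\cosh j\eta}.$$

Comparing Fourier series gives $d/a=e^{i(P+K*P)}$. Up to a constant in $2\pi\mathbb Z$, therefore,

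$$Z=P+K*P-\sum_\lambda\theta(x-\lambda)+\pi M.\tag{13}$$

Let $y$ run over roots and holes, and let $\{Z\}\in(-\pi,\pi]$ denote $Z$ modulo $2\pi$. Put $N(x)=\lfloor x/\pi\rfloor+\frac12$, so that $\theta=2\pi K*N$. By Lemma 2,

$$Z-\{Z\}=2\pi\sum_yN(x-y)+\pi M,$$

again up to a constant in $2\pi\mathbb Z$. Convolving with $K$ eliminates the roots from (13). Since $1-\kappa*$ is the inverse of $1+K*$, a suitable branch of $Z$ satisfies

$$Z=P+\sum_h\Theta(x-x_h)+\pi\iota+\kappa*\{Z\},\qquad\iota\in\{0,1\}.\tag{14}$$

These steps are reversible. If $Z$ is an increasing solution of (14) and the $x_h$ are distinct crossing points, then the other crossing points satisfy (13), and hence the Bethe equations.

**Lemma 3.** *For all $T>0$ and $m\ge1$,*

$$|g_T(m)|\le\tfrac14\big(k\,e^{-c/(1+\ell)^2}\big)^{m-1}.\tag{15}$$

*Proof.* Write $\rho_\nu=\rho_\nu(0)$. An irregular state of spin $1$ has $|\rho_\nu|\le k^{3/2}$, by (9) and (4).

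For a regular one, (14) gives $|Z'|\le C(1+\ell)$ on $[\pi/4,3\pi/4]$. Its two holes lie on different levels, so one of them is at distance at least $c/(1+\ell)$ from $\pi/2$. Thus every state of spin $1$ has $|\rho_\nu|\le ke^{-c/(1+\ell)^2}$.

Let $\mathsf C_{\nu\nu'}$ be the matrix elements of $\mathsf C(0)/\Lambda_0(0)$. The last quotient in (8) equals

$$-\frac12\,\frac{\sum_{\nu,\nu'}|\mathsf C_{\nu\nu'}|^2\rho_\nu^{m-1}\rho_{\nu'}^{L-m-1}}{\sum_{\nu'}\rho_{\nu'}^L}.\tag{16}$$

Since $\Lambda_0(0)^2\ge\mathrm{tr}\,t^4/\mathrm{tr}\,t^2$, equation (8) for $L=2,4$ shows that $\sum\rho_\nu^2$ and $\sum|\mathsf C_{\nu\nu'}|^2$ are at most $C_T$, uniformly in $n$.

Let $L\to\infty$ through even values. The terms with $|\rho_{\nu'}|<1-L^{-1/2}$ tend to zero uniformly in $n$. In the remaining terms $\nu'$ has no holes, so it has spin $0$ and $\nu$ has spin $1$. Also $|\rho_{\nu'}|^{L-m-1}=\rho_{\nu'}^{L-2}(1+o(1))$ in these terms. Comparison with $m=1$, where $|g_T(1)|\le\frac14$, proves (15). ∎

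### 2.2 Low temperatures

In the rest of Section 2 we assume $\ell\ge\ell_0$, with $\ell_0=\ell_0(\eta)$ large. Put $\|f\|_r=\sup_{|\mathrm{Im}\,x|\le r}|f(x)|$ for holomorphic $f$. We write $\varepsilon=e^{-c\ell}$, where $c$ may decrease from line to line.

The logarithmic derivative of $b$ is

$$\zeta(x)=\frac{b'(x)}{b(x)}=\sum_{l\in\mathbb Z}\frac{\pi/\eta}{\sinh(\pi(x-l\pi)/\eta)}.$$

This series gives $\partial_y\ln|b(x+iy)|\ge cy$ for $0<y\le5\delta$. It follows that $P'\ge c\ell$, and that $|e^{iP(x+iy)}|\le e^{-c\ell y}$ for $0\le y\le4\delta$.

Because $|\{Z\}|\le\pi$, equation (14) implies $\|(Z-P)'\|_{4\delta}\le C_0$ with $C_0=C_0(\eta)$. For any real $Z$ obeying this bound,

$$Z'(x)\ge c\ell,\qquad|\mathfrak a(x+iy)|\le e^{-c\ell y}\qquad(x\in\mathbb R,\ 0\le y\le4\delta).\tag{17}$$

For periodic $f$, integration by parts gives

$$\sum_yf(y)=\frac1{2\pi}\int\big(fZ'+f'\{Z\}\big),\qquad i\{Z\}=\ln(1+\mathfrak a)-\ln(1+\mathfrak a^{-1}).\tag{18}$$

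Shift the integrals containing the two logarithms to $\mathrm{Im}\,x=\delta$ and $-\delta$, respectively. By (17), this gives $\|\kappa*\{Z\}\|_{5\delta}=O(\varepsilon)$ and the first of the following formulae:

$$\sum_yf(y)=\int\frac{fZ'}{2\pi}+O(\varepsilon\|f\|_\delta),\qquad \sum_y\frac{f(y)}{Z'(y)}=\int\frac f{2\pi}+O(\varepsilon\|f\|_\delta).\tag{19}$$

The second follows by integrating $f/(1+\mathfrak a)$ around the strip $|\mathrm{Im}\,x|\le\delta$.

With $\psi=\ln|b|$ we also have, for real $x$,

$$\prod_y|b(x-y)|=|1+\mathfrak a(x)|\,\exp\Big(\frac{\psi*Z'(x)}{2\pi}+O(\varepsilon)\Big).\tag{20}$$

Indeed, the analytic function $\psi-\ln|2\sin|$ is covered by (19). For the singular part, take $f(u)=\ln(1-e^{2i(x-u)})$ in (18), with $0<\mathrm{Im}\,x<\delta/2$. The upward shift picks up the residue $\ln(1+\mathfrak a(x))$. Taking real parts and letting $\mathrm{Im}\,x\to0$ gives (20).

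We label a regular state by $s$ and $\iota$ and, if $s=1$, by the numbers $I_1<I_2$ in

$$Z(x_h)=2\pi I_h+\pi\iota,\qquad I_h\in\mathbb Z+\tfrac{1-\iota}2.\tag{21}$$

**Lemma 4.** *Each set of labels belongs to at most one state of the eigenbasis. It belongs to exactly one if $s=0$, or if $s=1$ and $|I_1|,|I_2|\le c_0\ell$ with $c_0$ sufficiently small. For $|\mathrm{Im}\,x|\le\eta/2$, the eigenvalue of a regular state is*

$$\Lambda(x)=(-1)^{\iota+s}\,\chi(x)\,e^{\varphi(x)}\prod_hb(x-x_h)\,\big(1+O(\varepsilon)\big),\tag{22}$$

*where*

$$\chi(x)=[\sin(x+i\eta-i\tau)\sin(x-i\eta+i\tau)]^n,\qquad\varphi(x)=\ell+\sum_{j\ge1}\frac{2nq^j\sinh2j\tau}{j\cosh j\eta}\cos2jx.$$

*Proof.* *Solution of (14).* Consider the functions $w=Z-P$ that are real on the real axis, have $w-2sx$ periodic, and satisfy $\|w'\|_{4\delta}\le C_0$. They form a complete metric space under $\|w_1-w_2\|_{4\delta}$.

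Define the $x_h$ by (21). Then (14) defines a map of this space into itself. By (17), the $x_h$ depend on $w$ with Lipschitz constant $O(1/\ell)$. On the shifted contours, $\kappa*\{Z\}$ has Lipschitz constant $O(\varepsilon)$. So there is a unique fixed point.

Its holes satisfy $|x_h-\pi/2|\le C(|I_1|+|I_2|)/\ell$. For $|I_h|\le c_0\ell$ they are therefore distinct points of $[\pi/4,3\pi/4]$, and we obtain a solution of the Bethe equations.

*The Bethe vector is nonzero.* The Gaudin–Korepin formula [20] for $|\lambda\rangle=\prod_\lambda\mathsf B(\lambda)|\!\uparrow\cdots\uparrow\rangle$ and its dual reads

$$|\langle\lambda|\lambda\rangle|=\Big|\det G\prod_\lambda d(\lambda)\Lambda(\lambda)\Big|,\qquad G_{\lambda\lambda'}=\delta_{\lambda\lambda'}+\frac{\theta'(\lambda-\lambda')}{Z'(\lambda')}.\tag{23}$$

We estimate such determinants uniformly in $n$ as follows. A matrix $\delta_{\lambda\lambda'}+F_{\lambda'}(\lambda)$, with periodic holomorphic $F_{\lambda'}$, has the same determinant as $1+\mathcal F$, where $\mathcal Ff=\sum_\lambda f(\lambda)F_\lambda$. Products of such matrices correspond to products of operators. Put

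$$|\mathcal F|=\sup_f\|\mathcal Ff\|_{3\delta}/\|f\|_{2\delta}.$$

In the basis $e^{2ijx-5\delta|j|}$, the entries of $\mathcal F$ are bounded by $|\mathcal F|e^{-\delta(|j|+|j'|)}$. The trace norm is thus at most $C|\mathcal F|$, and $\det(1+\mathcal F)$ is Lipschitz on $|\cdot|$-bounded sets.

For $G$, formula (19) gives $\mathcal F=K*{}+O(1/\ell)$ in this norm. Hence

$$\det G=\prod_{j\in\mathbb Z}(1+q^{2|j|})+O(1/\ell)\ne0.\tag{24}$$

No root is a hole, so (23) is nonzero.

*Multiplicity.* Suppose that $\Lambda$ were degenerate within its spin sector, and deform the twist and inhomogeneities generically. By [18] there would be two different root sets whose eigenvalues tend to $\Lambda$ as the deformation is removed. By uniqueness of $Q$ in (10), both sets would tend to $\{\lambda\}$. This contradicts the implicit function theorem, since the Jacobian of the Bethe equations is $\det G\prod_\lambda Z'(\lambda)\neq0$.

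*The eigenvalue.* Equations (14) and (19) give

$$\sum_\lambda e^{2ij\lambda}=nr_j+p_j+O(\varepsilon e^{2|j|\delta}),\qquad p_j=-\sum_h\frac{e^{2ijx_h}}{1+q^{2|j|}}.\tag{25}$$

Comparing the constant terms of (13) and (14) gives

$$2\sum_\lambda\lambda+\sum_hx_h=\pi(\iota+s)+O(\varepsilon)\pmod{2\pi}.\tag{26}$$

On $\mathrm{Im}\,x=\eta/2$ we have $\Lambda(x)=a(x)\,Q(x-i\eta)/Q(x)\cdot(1+O(\varepsilon))$. With $z=e^{2ix}$,

$$\frac{Q(x-i\eta)}{Q(x)}=\prod_\lambda\Big(-\frac zq\,e^{-2i\lambda}\Big)\exp\sum_{j\ge1}\sum_\lambda\frac{z^je^{-2ij\lambda}-q^{2j}z^{-j}e^{2ij\lambda}}j .$$

Insert (25). The terms $nr_j$ combine with $a$ to give $\chi e^\varphi$, and the terms $p_j$ give $\prod_hb(x-x_h)$. The remaining phase is $e^{-i(2\sum\lambda+\sum x_h)}$, which is fixed by (26). Complex conjugation and the maximum principle extend (22) to the strip. ∎

We can now interchange the limits $n\to\infty$ and $L\to\infty$. Only two states have no holes. By (22) they are state $0$, with $\iota=0$, and a state with $\iota=1$ and ratio $\rho_1\in[-1,0)$. All other states have $|\rho_\nu|\le\sqrt k$.

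Adding a site changes $H$ by a bounded operator, so $\mathcal Z_{L+1}\ge c_T\mathcal Z_L$. For even $L$ this gives

$$\liminf_{n\to\infty}\sum_\nu\rho_\nu^{L+1}\ge\frac{\mathcal Z_{L+1}}{\mathcal Z_L\sqrt{\mathcal Z_2}}\ge c_T'.$$

If $\rho_1$ tended to $-1$ along a subsequence, the left side would be at most $C_Tk^{(L-1)/2}$, which is impossible for large $L$. So at fixed $T$ the QTM has a gap that is uniform in $n$. The limit $L\to\infty$ in (16) is then uniform, and

$$g_T(m)=-\frac12\lim_{n\to\infty}\sum_{\nu:\,s=1}A_\nu\,\rho_\nu^{m-1},\qquad A_\nu=|\mathsf C_{\nu0}|^2.\tag{27}$$

The case $m=1$ shows that $\sum_\nu A_\nu\le1$ for large $n$.

### 2.3 Calculating the amplitudes

**Lemma 5.** *For a regular state of spin $1$,*

$$A_\nu=\frac{b'(0)^2\,b(x_1-x_2)^2}{q\,Z'(x_1)Z'(x_2)}\left[\frac{\vartheta_{1+\iota}^2\big(\frac{x_1+x_2}2,q\big)}{\vartheta_2^2(0,q)}\,e^{\Omega(x_1,x_2)}+O(1/\ell)\right],\tag{28}$$

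*where, with $p_j$ as in (25),*

$$\Omega(x_1,x_2)=\sum_{j\ge1}\frac{q^{2j}}j\left[(1-q^{2j})|p_j|^2-\frac{2|1+p_j|^2}{1-q^{2j}}\right].\tag{29}$$

The idea of reducing a ratio of Slavnov and Gaudin determinants to a Cauchy determinant comes from [21]. Here we need errors that are uniform in the Trotter number.

*Proof.* Let $\lambda,Z_0,\mathfrak a_0,G_0$ refer to state $0$, and let $\mu,Z,G$ refer to state $\nu$. Slavnov's formula [20] states that, for any $n$ numbers $\mu'$,

$$|\langle\lambda|\mu'\rangle|=\left|\prod_\lambda a(\lambda)\prod_{\mu'}\Lambda_0(\mu')\;\frac{\det h(\mu',\lambda)}{\det[1/\sin(\mu'-\lambda)]}\right|,$$

$$h(x,y)=\cot(x-y)-\frac{\cot(x-y-i\eta)}{1+\mathfrak a_0(x)}-\frac{\cot(x-y+i\eta)}{1+\mathfrak a_0(x)^{-1}}.$$

We take $\{\mu'\}=\{\mu\}\cup\{0\}$. If points coincide, we displace the $\mu'$ slightly and use continuity. Since $|a|=|d|$ on the real axis, (23) gives

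$$A_\nu=\frac{\mathcal S^2}Y\,\frac{\det G_0}{\det G},\qquad\mathcal S=\left|\frac{\det h(\mu',\lambda)}{\det G_0\,\det[1/\sin(\mu'-\lambda)]}\right|,\qquad Y=\frac{\prod_\mu|\rho_\nu d/\Lambda_0|(\mu)}{\prod_\lambda|d/\Lambda_0|(\lambda)}.\tag{30}$$

By (24), $\det G_0/\det G=1+O(1/\ell)$.

*The factor $\mathcal S$.* Define

$$\mathcal E(x,y)=h(x,y)-\zeta(x-y)-\sum_\lambda\frac{\theta'(y-\lambda)}{Z_0'(\lambda)}\,\zeta(x-\lambda).$$

The poles at $x=y$ and $x=\lambda$ cancel, so $\mathcal E$ is holomorphic for $|\mathrm{Im}\,x|\le4\delta$ and $|\mathrm{Im}\,y|\le3\delta$. Fourier expansion shows that

$$(\zeta+K*\zeta)(x)=\cot x-\cot(x-i\eta)\qquad(0<\mathrm{Im}\,x<\eta).$$

Together with (17) and (19), this gives $\mathcal E=O(\varepsilon)$ on $\mathrm{Im}\,x=4\delta$. By conjugation and the maximum principle, the bound holds in the whole strip.

Put $\Gamma_{\lambda\mu'}=\zeta(\mu'-\lambda)$ and $V_{\lambda\mu'}=V(\mu'-\lambda)$, where $V(x)=e^{ix}/\sin x$. As matrices with rows $\lambda$ and columns $\mu'$,

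$$hV^{-1}=G_0\,\Gamma V^{-1}+\mathcal EV^{-1}.\tag{31}$$

To control $V^{-1}$, let $R(x)=\prod_{\mu'}\sin(x-\mu')/\prod_\lambda\sin(x-\lambda)$. By (18), the $j$-th power sums of the $e^{2i\mu'}$ and of the $e^{2i\lambda}$ differ by $O(|j|)$. Hence $R^{\pm1}=O(1)$ for $|\mathrm{Im}\,x|\ge\delta$.

Suppose that $f$ is periodic and holomorphic, and that $f(\mu')=\sum_\lambda f_\lambda V(\mu'-\lambda)$ for all $\mu'$. Comparing poles and limits at $\pm i\infty$ gives

$$\sum_\lambda f_\lambda V(x-\lambda)=R(x)\oint_{|\mathrm{Im}\,u|=\delta}\frac{du}{2\pi i}\,\frac{f(u)V(x-u)}{R(u)}\qquad(|\mathrm{Im}\,x|>\delta).$$

Integrating against a periodic holomorphic $\tilde f$ along $|\mathrm{Im}\,x|=2\delta$ yields

$$\Big|\sum_\lambda f_\lambda\tilde f(\lambda)\Big|\le C\|f\|_\delta\|\tilde f\|_{2\delta}.$$

Apply this to $f=(\zeta-V)(\cdot-y)$ and to $f=\mathcal E(\cdot,y)$. In the norm $|\cdot|$ we obtain $\Gamma V^{-1}-1=O(1)$ and $\mathcal EV^{-1}=O(\varepsilon)$. So (31) implies $\mathcal S=|\det\Gamma/\det V|+O(\varepsilon)$.

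With $E(x)=\vartheta_1(x,q)/\vartheta_1'(0,q)$ we have $\zeta(x)=\vartheta_2(x,q)/(\vartheta_2(0,q)E(x))$. Frobenius' formula [22] gives

$$\det\Gamma=\pm\frac{\vartheta_2(\sum\mu'-\sum\lambda,\,q)}{\vartheta_2(0,q)}\;\frac{\prod_{\mu'<\mu''}E(\mu'-\mu'')\prod_{\lambda<\lambda'}E(\lambda-\lambda')}{\prod_{\mu',\lambda}E(\mu'-\lambda)}.$$

Up to a phase, $\det V$ is the last fraction with $E$ replaced by $\sin$. Furthermore

$$\ln\frac{E(x)}{\sin x}=\sum_{j\ge1}\frac{2q^{2j}(1-\cos2jx)}{j(1-q^{2j})}.$$

Using (25) and (26), we arrive at

$$\mathcal S=\left|\frac{\vartheta_{1+\iota}(\frac{x_1+x_2}2,q)}{\vartheta_2(0,q)}\right|\exp\Big(-\sum_{j\ge1}\frac{q^{2j}|1+p_j|^2}{j(1-q^{2j})}\Big)+O(\varepsilon).\tag{32}$$

*The factor $Y$.* Since $d(i\tau)=0$, equation (10) gives

$$\prod_\lambda|d/\chi|(\lambda)=|Q(i\tau)/Q(i\tau-i\eta)|^n=|a(i\tau)/\Lambda_0(i\tau)|^n,$$

and similarly for the $\mu$. Therefore

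$$\ln Y=\sum_\mu\ln|\rho_\nu(\mu)|-n\ln|\rho_\nu(i\tau)|+\Big(\sum_\lambda-\sum_\mu\Big)\ln\frac{\Lambda_0}\chi .$$

We have $\|\varphi\|_\delta=O(\ell)$. By (19) and (22), the last term equals $\sum_h(\varphi-\kappa*\varphi)(x_h)+O(\varepsilon)$.

In the first two terms write $\rho_\nu(x)=\pm e^{f(x)}\prod_hb(x-x_h)$, where $\|f\|_{4\delta}=O(\varepsilon)$. The function $f$ contributes $\int fP'/2\pi-n\,\mathrm{Re}f(i\tau)+O(\varepsilon)$. In this expression its $j$-th Fourier coefficient is multiplied by

$$n(r_j-\cosh2j\tau)=-n\tanh(j\eta)\sinh(2j\tau)=O(\ell|j|e^{2|j|\delta}).$$

So the contribution of $f$ is $O(\varepsilon)$, uniformly in $n$.

For the factors $b$, let $x\to x_h$ in (20):

$$\sum_\mu\psi(\mu-x_h)=\ln\frac{Z'(x_h)}{b'(0)|b(x_1-x_2)|}+\frac{\psi*P'(x_h)}{2\pi}+\sum_{h'}\kappa*\psi(x_h-x_{h'})+O(\varepsilon).$$

The terms of order $n$ and $\ell$ now cancel, because (5) gives, coefficient by coefficient,

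$$\frac{\psi*P'(x)}{2\pi}-n\ln|b(x+i\tau)|=-n\tau-\sum_{j\ge1}\frac{n\sinh2j\tau}{j\cosh^2j\eta}\cos2jx=-(\varphi-\kappa*\varphi)(x).$$

Evaluating $\kappa*\psi$ from (5), we are left with

$$\ln Y=\ln\frac{Z'(x_1)Z'(x_2)}{b'(0)^2\,b(x_1-x_2)^2}-\eta-\sum_{j\ge1}\frac{q^{2j}(1-q^{2j})}j|p_j|^2+O(\varepsilon).\tag{33}$$

Inserting (32) and (33) into (30) proves (28). ∎

## 3. Results

We first sum (27), which completes the proof of the theorem. We then study the temperature dependence and compare with independent results.

### 3.1 Uniform asymptotics

For $\ell\le\ell_0$, Lemma 3 shows that $m^2k^{-m}g_T(m)$ is exponentially small in $m$. By (36) below, so is $\Phi(\gamma\ell^2/2m)$. This proves (3) in that range.

Let $\ell\ge\ell_0$. We first discard the states outside the window $|I_1|,|I_2|\le c_0\ell$. Irregular states have $|\rho_\nu|\le k^{3/2}$. A regular state outside the window has a hole at distance at least $c$ from $\pi/2$, by (14) and (21). By (9) and $\sum A_\nu\le1$, all these states together contribute $O(k^me^{-cm})$ to (27).

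Inside the window put $v_h=2\pi I_h/(\gamma\ell)$ and $|v|^2=v_1^2+v_2^2$. Since $I_1\ne I_2$, we have $|v|\ge c/\ell$. By (4) and (12),

$$P(\tfrac\pi2+u)=\ell\,[\gamma u+O(|u|^3+\tau^2)].$$

So (14) and (21) give $x_h=\pi/2+v_h+O(|v|^2)$ and $Z'(x_h)=\gamma\ell(1+O(|v|))$.

Note that $\vartheta_1(\pi/2,q)=\vartheta_2(0,q)$ and $\vartheta_2(\pi/2,q)=0$. Lemmas 4 and 5 thus yield

$$\rho_\nu=-(-1)^\iota k\,e^{-\gamma|v|^2/2+O(|v|^3)},\qquad A_\nu=\frac{4\pi k\mathcal A}{\ell^2}\Big[\delta_{\iota0}(v_1-v_2)^2+O(|v|^3)\Big].\tag{34}$$

Here, using $b'(0)=\vartheta_2\vartheta_3$,

$$\mathcal A=\frac{\vartheta_2^2\,\vartheta_3^6}{4\pi q\,\vartheta_4^8}\;e^{\Omega(\pi/2,\pi/2)},\tag{35}$$

where $\Omega(\pi/2,\pi/2)$ is the series (29) with $p_j=-2(-1)^j/(1+q^{2j})$.

Choose $c_0$ so small that the error in the exponent of (34) is at most $\gamma|v|^2/4$. The errors in (34) then change (27) by at most

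$$\frac{Ck^m}{\ell^2}\sum_{v\ne0}\big(|v|^3+m|v|^5\big)e^{-cm|v|^2}\le\frac{Ck^m}{\ell^2m^{3/2}}\sum_{v\ne0}e^{-c'm|v|^2}\le\frac{Ck^m}{m^{5/2}}.$$

The last step holds for every value of $m/\ell^2$, because the lattice has spacing of order $1/\ell$ and the origin is omitted.

In the main term we may remove the window, at a cost $O(k^me^{-cm})$. With $\omega=\gamma\ell^2/2m$ and $y=\pi^2/\omega$, the main term becomes $\mathcal A(-k)^m/m^2$ times

$$\frac{y^2}\pi\sum_{I_1,I_2\in\mathbb Z+\frac12}(I_1-I_2)^2e^{-y(I_1^2+I_2^2)}=-\frac{y^2}\pi\,\frac d{dy}\vartheta_2^2(0,e^{-y})=\Phi(\omega).\tag{36}$$

The last equality is Jacobi's transformation $\vartheta_2^2(0,e^{-y})=(\omega/\pi)\,\vartheta_4^2(0,e^{-\omega})$. All bounds are uniform in $n$, so the theorem follows. ∎

Since (3) is uniform in $T$ and $\Phi(\infty)=1$, we may let $T\to0$. Every limit point $g_0(m)$ of $g_T(m)$ satisfies

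$$g_0(m)=\mathcal A\,\frac{(-k)^m}{m^2}\big[1+O(m^{-1/2})\big].\tag{37}$$

This establishes the decay rate of [8] for the transverse function, together with its power law and amplitude.

### 3.2 The maximum at finite temperature

Let $r(N)\le4N$ be the number of representations of $N\ge1$ as a sum of two squares of integers. Then

$$\Phi(\omega)=1+\sum_{N\ge1}(-1)^Nr(N)(1-N\omega)e^{-N\omega}=1+4(\omega-1)e^{-\omega}-4(2\omega-1)e^{-2\omega}-\cdots.\tag{38}$$

We show that $\Phi$ has exactly one critical point. By (36), $\Phi$ is a positive combination of functions $y^2e^{-\sigma y}$ with $\sigma\ge\frac12$. Hence $\Phi'>0$ for $y\ge4$, that is, for $\omega\le\pi^2/4$.

For $\omega\ge2.4$ consider $e^\omega\Phi'(\omega)/4$. The term $N=1$ contributes $2-\omega$. The term $N=2$ contributes the decreasing function $4(\omega-1)e^{-\omega}$, and $r(3)=0$. The derivative of the remainder is bounded by

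$$\sum_{N\ge4}N^3(N-1)\,\omega\,e^{-(N-1)\omega}<\tfrac12.$$

So $e^\omega\Phi'/4$ has derivative less than $-\frac12$ in this range. Since $2.4<\pi^2/4$, the function $\Phi$ has a single, nondegenerate maximum. The terms $N\le5$ of (38) give

$$\omega_*\approx2.505,\qquad\Phi_*=\Phi(\omega_*)\approx1.383.$$

Combining this with (3) and (37), we obtain the following.

**Corollary.** *For every $\Delta>1$ there is an $m_0$ such that, for all $m\ge m_0$, the function $|g_T(m)|$ attains its maximum at a positive temperature. For any such temperature $T_0(m)$,*

$$\frac{g_{T_0}(m)}{g_0(m)}=\Phi_*+O(m^{-1/2}),\qquad T_0(m)=\frac{J\,\vartheta_4^2\,\sinh\eta}{\sqrt{8\omega_*m}}\,\big[1+O(m^{-1/4})\big].\tag{39}$$

The enhancement is not due to a longer correlation length. By (15), the correlation length at every $T>0$ is strictly smaller than at $T=0$.

Formula (36) suggests the following picture, which plays no part in the proof. The two spin flips are joined by two domain walls that avoid each other, the familiar source of a factor $m^{-2}$ [23]. At $T>0$ the walls live on a cylinder of circumference $1/T$. Once their fluctuations, of size $\sqrt m$, reach around the cylinder, winding configurations add weight. On a still thinner cylinder the mutual avoidance suppresses the correlation.

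### 3.3 Comparison with other exact results

The normalization of (28) can be tested at short distances, where two-hole states are expected to dominate for small $q$. For $T\to0$, replace $\sum1/(Z'(x_1)Z'(x_2))$ in (27) by $\frac12\int_{[0,\pi]^2}dx_1dx_2/(2\pi)^2$ and sum over $\iota$. Expansion in $q$ gives

$$g_0(1)=-\tfrac q2\,(1-3q^2+\cdots),\qquad g_0(2)=\tfrac{q^2}2+\cdots.$$

The first expression agrees in both orders with the value obtained from the exact ground-state energy and its $\Delta$-derivative, as in [1]. The second agrees with second-order perturbation theory around the Ising chain.

In the Ising limit $\mathcal A\to1/\pi$, and (39) becomes $T_0(m)\approx0.223\,J\Delta/\sqrt m$. The nearest-neighbor value found in [1] is $0.168\,J\Delta$.

## 4. Summary and Outlook

We have determined the transverse correlation function of the massive XXZ chain at large distances, with an error bound that holds at all temperatures. Temperature enters through the single variable $mT^2$, and the crossover function does not depend on $\Delta$. The maximum observed in [1] at distances one and two exists at all large distances, and its relative height tends to $1.383\ldots$.

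Three questions remain open. Our argument gives the maximum only for $m\ge m_0(\Delta)$, although we expect it at every distance. Our constants are not uniform as $\Delta\to1$, where a crossover to the isotropic chain must occur. Finally, a magnetic field destroys the self-adjointness used in Section 2.1, so that case needs a different way of locating the Bethe roots.

## References

1. M. Bortz and F. Göhmann, Eur. Phys. J. B **46**, 399 (2005), cond-mat/0504370.
2. H. Araki, Commun. Math. Phys. **14**, 120 (1969); **44**, 1 (1975).
3. M. Suzuki, Phys. Rev. B **31**, 2957 (1985); A. Klümper, Z. Phys. B **91**, 507 (1993).
4. F. Göhmann, A. Klümper and A. Seel, J. Phys. A **37**, 7625 (2004); **38**, 1833 (2005).
5. H. Boos, F. Göhmann, A. Klümper and J. Suzuki, J. Phys. A **40**, 10699 (2007); M. Jimbo, T. Miwa and F. Smirnov, J. Phys. A **42**, 304018 (2009).
6. C. Trippe, F. Göhmann and A. Klümper, arXiv:0908.2232.
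7. T. Miwa and F. Smirnov, Lett. Math. Phys. **109**, 675 (2019).
8. J. D. Johnson, S. Krinsky and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973).
9. M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models* (AMS, 1995); J.-S. Caux, J. Mossel and I. Pérez Castillo, arXiv:0806.3069.
10. M. Dugave, F. Göhmann, K. K. Kozlowski and J. Suzuki, arXiv:1412.8217 and arXiv:1605.07968; C. Babenko, F. Göhmann, K. K. Kozlowski and J. Suzuki, arXiv:2011.12752.
11. M. Dugave, F. Göhmann and K. K. Kozlowski, arXiv:1305.0118.
12. M. Dugave, F. Göhmann, K. K. Kozlowski and J. Suzuki, arXiv:1504.07923.
13. F. Göhmann, S. Goomanee, K. K. Kozlowski and J. Suzuki, Commun. Math. Phys. **377**, 623 (2020).
14. S. Faulmann, F. Göhmann and K. K. Kozlowski, Probab. Math. Phys. **6**, 1507 (2025).
15. *The string hypothesis for the XXZ chain*, arXiv:2612.46352.
16. D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978).
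17. M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).
18. V. Tarasov and A. Varchenko, q-alg/9504011, Section 4.
19. A. Klümper, M. T. Batchelor and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Nucl. Phys. B **504**, 621 (1997).
20. V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); N. A. Slavnov, Teor. Mat. Fiz. **79**, 232 (1989); N. Kitanine, J. M. Maillet and V. Terras, math-ph/9807020, Section 3.
21. A. G. Izergin, N. Kitanine, J. M. Maillet and V. Terras, Nucl. Phys. B **554**, 679 (1999); N. Kitanine and G. Kulkarni, arXiv:1903.09058.
22. G. Frobenius, J. Reine Angew. Math. **93**, 53 (1882).
23. M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).
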